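\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small quotients and twisted coefficients]{Small quotients of absolute Galois groups which determine cohomology with twisted coefficients}
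\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{absolute Galois group, Galois cohomology, descending central sequence, permutation lattice}
\subjclass[2020]{Primary 12G05; Secondary 12F10, 19D45, 20J06}

\begin{abstract}
Let $q=p^d$ and let $F$ be any field of characteristic $\neq p$.
We show that all groups $H^n(F,\mu_q^{\otimes j})$ are determined by a quotient of the absolute Galois group $G_F$ which is nilpotent of class at most $2$ over $F(\mu_q)$.
The analogous statement holds, in all degrees, for every finite Galois module which is split, together with $\mu_q$, by an extension with cyclic Sylow $p$-subgroups.
For an arbitrary module, $k$ iterations of the construction determine the cohomology up to degree $2k$.
Conversely, for every finite group with non-cyclic Sylow $p$-subgroups we construct a class of degree $2$ which is not decomposable.
\end{abstract}

\maketitle

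\section{Introduction}
Little is known about the structure of the absolute Galois group $G_F$ of a general field $F$.
It is therefore useful to know how much of its cohomology can be recovered from small canonical quotients.
Fix a prime power $q=p^d$. For a profinite group $U$ put
\[
U^{(2)}=U^q[U,U],\qquad U^{(3)}=(U^{(2)})^q[U^{(2)},U],\qquad U_{(3)}=U^{\delta q}[U^{(2)},U],
\]
where $\delta=1$ for $p$ odd and $\delta=2$ for $p=2$.
When $F$ contains a root of unity of order $q$, Chebolu, Efrat and Min\'a\v c \cite[Th.\ A]{CEM} deduced from the Rost--Voevodsky theorem that inflation maps the decomposable part of $H^*(G_F/G_F^{(3)},\dbZ/q)$ isomorphically onto $H^*(G_F,\dbZ/q)$.
Efrat and Min\'a\v c \cite[Th.\ A]{EM} replaced $G_F^{(3)}$ by the larger subgroup $(G_F)_{(3)}$, and proved that no further enlargement is possible.

Both theorems require the roots of unity, and both concern trivial coefficients.
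In this paper we remove the first restriction, and treat arbitrary coefficient modules of exponent $q$.

Throughout, $F$ is a field of characteristic $\neq p$, and $K/F$ is a Galois extension with $\mu_q\subseteq K$. We write
\[
G=G_F,\quad N=G_K,\quad \Gamma=G/N,\qquad N_0=N,\quad N_{k+1}=(N_k)_{(3)}.
\]
The groups $N_k$ are normal in $G$, and $N/N_1$ is nilpotent of class at most $2$.
For $K=F$ the group $G/N_1$ is the minimal quotient of \cite{EM}.
Let $M$ be a discrete $\dbZ/q[\Gamma]$-module.
We say that $G/N_k$ \textbf{determines} $H^n(F,M)$ if the isomorphism type of this group depends only on $G/N_k$, its subgroup $N/N_k$, and its actions on $\mu_q$ and $M$.

\begin{thmA}
Let $F$ be any field of characteristic $\neq p$, and take $K=F(\mu_q)$.
Then $G/N_1$ determines $H^n(F,\mu_q^{\otimes j})$ for all $n\geq0$ and all $j\in\dbZ$.
\end{thmA}

Thus $G/N_1$ determines, for instance, the $q$-torsion of the Brauer group and all groups $H^n(F,\dbZ/q)$.
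The case where $p=2$ and $\Gamma$ is not cyclic is included.

To state the next result, put $M(j)=M\otimes\mu_q^{\otimes j}$, and let $K/F$ be finite.
For $k\geq1$ we define the \textbf{decomposable part} $H^n(G/N_k,M)_\dec$ to be the subgroup generated by the classes
\begin{equation}\label{dec}
\cor_{L/F}(m\cup x_1\cup\cdots\cup x_n),
\end{equation}
where $F\subseteq L\subseteq K$, $m\in M(-n)^{G_L}$ and $x_i\in H^1(G_L/N_k,\mu_q)$.
For $K=F$ and $M=\dbZ/q$ this is the decomposable part of \cite{CEM}.

\begin{thmB}
Assume that $\Gamma$ is finite with cyclic Sylow $p$-subgroups. Let $M$ be a finite $\dbZ/q[\Gamma]$-module and let $n\geq0$. Then:
\begin{enumerate}
\item[(a)] $G/N_1$ determines $H^n(F,M)$;
\item[(b)] $\inf\colon H^n(G/N^{(2)},M)\to H^n(F,M)$ is surjective;
\item[(c)] $\inf\colon H^n(G/N_k,M)_\dec\to H^n(F,M)$ is an isomorphism whenever $k\geq1$ and $p<2^{2k+1}$; in particular one can take $k=1$ for $p\leq7$.
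\end{enumerate}
\end{thmB}

The decomposable parts are closed under cup products, by the double coset formula, so (c) also recovers the multiplicative structure.
Without any assumption on $\Gamma$ we prove:

\begin{thmC}
Let $K/F$ be any Galois extension containing $\mu_q$, let $M$ be any discrete $\dbZ/q[\Gamma]$-module, and let $n\leq2k$.
There is a subgroup of $H^n(G/N_k,M)$, functorial in $M$ and defined in terms of the pair $(G/N_k,N/N_k)$ alone, which inflation maps isomorphically onto $H^n(F,M)$.
\end{thmC}

So $G/N_1$ determines $H^2(F,M)$ for every $M$.
If $\mathrm{cd}_p(G)\leq 2k$, then $G/N_k$ determines the entire cohomology of every $M$.
Finally, the hypothesis on the Sylow subgroups is exactly what is needed for (b) and (c) of Theorem B:

\begin{thmD}
Let $\Gamma$ be a finite group whose Sylow $p$-subgroups are not cyclic.
There exist a field $F\supseteq\dbC$, a Galois extension $K/F$ with group $\Gamma$, and a finite $\dbF_p[\Gamma]$-module $M$, such that $\inf\colon H^2(G/N^{(2)},M)\to H^2(F,M)$ is not surjective.
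In particular, $H^2(G/N_k,M)_\dec\to H^2(F,M)$ is not surjective for any $k\geq1$.
\end{thmD}

We do not know whether, for non-cyclic Sylow subgroups, some $G/N_k$ determines the cohomology in all degrees at once; see Remark \ref{open}.

Several of our ingredients have precedents.
The description of twisted cohomology by corestriction from cyclotomic extensions goes back to Kahn \cite{Kahn}.
Yamazaki \cite{Yamazaki} studied the Galois symbol of degree $2$ attached to a torus split by an extension with cyclic Sylow subgroups, and Proposition \ref{presentation} is in the same spirit.
The counterexample in \S\ref{section examples} rests on the flasque tori of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.
For related formulations of the Bloch--Kato conjecture in terms of quotients of Galois groups see \cite{BT} and \cite{Positselski}.

We prove Theorem C in \S\ref{section arbitrary}, by a dimension shifting which gains two degrees at each step.
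In \S\ref{section cyclic} we present $H^n(F,M)$ by the Milnor $K$-groups of the intermediate fields, and deduce Theorem B(b),(c).
This presentation involves norm maps, which are not visibly determined by $G/N_1$.
In \S\ref{section Mackey} we show that they are determined up to isomorphism, which gives Theorem B(a).
Theorems A and D are proved in \S\ref{section twists} and \S\ref{section examples}.

\section{Cohomological preliminaries}
Subgroups of profinite groups are closed, and homomorphisms and cochains are continuous.
We put $R=\dbZ/q$ and $H^n(N)=H^n(N,R)$. Our general reference is \cite{NSW}.

The Rost--Voevodsky theorem \cite{Voevodsky} says that for every field $L$ of characteristic $\neq p$ the Galois symbol $K^M_n(L)/p^r\to H^n(L,\mu_{p^r}^{\otimes n})$ is bijective.
Every $R$-module $A$ is a direct sum of cyclic groups. Since $\mu_q\subseteq K$, we obtain, for the trivial action of $N$ on $A$,
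\begin{equation}\label{UCT}
H^n(N,A)=H^n(N)\otimes A\cong K^M_n(K)\otimes A .
\end{equation}

Let $F\subseteq L\subseteq K$. A $1$-cocycle of $G_L$ with values in an $R[G_L/N]$-module $M$ is a homomorphism on $N$, so it vanishes on $N^{(2)}$. Hence
\begin{equation}\label{H1}
H^1(G_L/N^{(2)},M)=H^1(G_L/N_k,M)=H^1(L,M)\qquad(k\geq1).
\end{equation}

\begin{lem}\label{Heisenberg}
If $x,y\in H^1(L,\mu_q)$ and $x\cup y=0$, then $x\cup y=0$ already in $H^2(G_L/N_1,\mu_q^{\otimes2})$.
\end{lem}
\begin{proof}
Represent $x,y$ by cocycles, and choose a cochain $c$ with
\[
c(gh)=c(g)+gc(h)+x(g)\otimes gy(h).
\]
On $N$, the triple $(x,y,c)$ is a homomorphism to the group $U$ of unipotent upper-triangular $3\times3$ matrices over $R$.
As $U$ has exponent dividing $\delta q$ and $U^{(2)}$ is central, $U_{(3)}=1$.
So $x,y,c$ vanish on $N_1$, and the displayed identity shows that $c$ factors through $G_L/N_1$.
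\end{proof}

For a fixed $k\geq1$ let $S^n(L)\subseteq H^n(G_L/N_k,\mu_q^{\otimes n})$ be the subgroup generated by the products of $n$ elements of $H^1(G_L/N_k,\mu_q)$.
These subgroups are preserved by restriction and conjugation.
The argument of \cite{CEM} and \cite{EM} carries over to them:

\begin{prop}\label{symbols}
$\inf\colon S^n(L)\to H^n(L,\mu_q^{\otimes n})$ is an isomorphism.
\end{prop}
\begin{proof}
By (\ref{H1}) and Lemma \ref{Heisenberg}, the Steinberg relation holds in $S^2(L)$.
We thus obtain an epimorphism $K^M_n(L)/q\to S^n(L)$. Its composition with inflation is the Galois symbol, which is bijective.
\end{proof}

\section{Arbitrary coefficients}\label{section arbitrary}
In this section $K/F$ may be infinite. Put $V=H^1(N)$.
For an $R$-module $A$ let $\Aff(A)$ be the group of \textbf{affine} functions $f\colon N\to A$, i.e., those for which $f-f(1)$ is a homomorphism.
The group $N$ acts on it by right translation, $N^{(2)}$ acts trivially, and there is an exact sequence
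\begin{equation}\label{aff}
0\to A\to\Aff(A)\to V\otimes A\to0 .
\end{equation}
Its connecting map sends $x\otimes a\in H^0(N,V\otimes A)$ to $x\cup a$.

Let $U\leq N^{(2)}$ be normal in $N$. Call a class in $H^n(N/U,A)$ \textbf{decomposable} if it is a sum of products $x_1\cup\cdots\cup x_n\cup a$, with $x_i\in V$ and $a\in A$.
By (\ref{UCT}), every class in $H^n(N,A)$ is decomposable.

\begin{lem}\label{affine}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] Decomposable classes in $H^n(N/U,A)$ vanish in $H^n(N/U,\Aff(A))$.
\item[(b)] $\inf\colon H^n(N/N_1,\Aff(A))\to H^n(N,\Aff(A))$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
(a)\quad The class $x_1$ vanishes in $H^1(N/U,\Aff(R))$, being the coboundary of the function $x_1$.

(b)\quad By (a), (\ref{UCT}) and (\ref{aff}), the group $H^n(N,\Aff(A))$ is identified with the kernel of the cup product
\[
V\otimes H^n(N)\otimes A\to H^{n+1}(N)\otimes A .
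\]
By the definition of $K^M_{n+1}(K)$ and the right exactness of tensor products, this kernel is generated by the elements $x\otimes(y\cup z)\otimes a$, where $x,y\in V$, $x\cup y=0$, and $z$ is a product of $n-1$ elements of $V$.
By Lemma \ref{Heisenberg}, $x\otimes y\in H^1(N/N_1,V)$ lifts to some $w\in H^1(N/N_1,\Aff(R))$.
Then $w\cup z\cup a$ inflates to the given generator.
\end{proof}

Now let $M$ be a discrete $R[\Gamma]$-module.
Let $I$ be the group of continuous functions $f\colon G\to M$ such that $h\mapsto f(gh)$ is affine on $N$ for every $g\in G$.
Let $G$ act on $I$ by right translation, and embed $M$ in $I$ by $m\mapsto(g\mapsto gm)$. Then $N^{(2)}$ acts trivially on $I$.
We will use two descriptions of this module.

First, $I$ is coinduced from the $N$-module $\Aff(M)$. So for $U\leq N^{(2)}$ normal in $G$, Shapiro's lemma gives
\begin{equation}\label{Shapiro}
H^n(G/U,I)=H^n(N/U,\Aff(M)).
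\end{equation}
The map from $H^n(G/U,M)$ to this group is restriction followed by $M\to\Aff(M)$.

Second, a continuous section of $G\to\Gamma$ identifies $I$, as an $N$-module, with $\Aff(A)$, where $A$ is the group of continuous functions $\Gamma\to M$. Under this identification $M$ lies in $A$.

Put $M'=I/M$. Embed it in the same way in the module $I'$ of all continuous functions $G/N_1\to M'$, and put $M''=I'/M'$.
We obtain exact sequences of $G/N_1$-modules, functorial in $M$,
\[
0\to M\to I\to M'\to0,\qquad 0\to M'\to I'\to M''\to0 .
\]
Denote their connecting maps by $\partial$ and $\partial'$.
The module $I'$ is acyclic for $G/N_1$, and $H^n(G,I')=H^n(N_1,M')$.

\begin{lem}\label{efface}
For $n\geq1$ the map $\res\colon H^n(N,M')\to H^n(N_1,M')$ is zero.
\end{lem}
\begin{proof}
Let $y\in H^n(N,M')$. Then $\partial y$ is the inflation of a decomposable class $w\in H^{n+1}(N/N_1,M)$.
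By Lemma \ref{affine}(a) and the second description of $I$, we have $w=\partial\bar y$ with $\bar y\in H^n(N/N_1,M')$.
The difference $y-\inf(\bar y)$ comes from $H^n(N,I)$, so it is inflated from $N/N_1$, by Lemma \ref{affine}(b).
Hence so is $y$.
\end{proof}

For $0\leq n\leq 2k$ we define subgroups $D^n_N(M)\subseteq H^n(G/N_k,M)$ by induction.
For $n\leq1$ we take the whole group. For $n\geq2$ we set
\[
D^n_N(M)=\partial\partial'\bigl(D^{n-2}_{N_1}(M'')\bigr).
\]
This makes sense because $N_k=(N_1)_{k-1}$.
The definition is functorial in $M$ and involves only $G/N_k$, $N/N_k$ and $M$. So Theorem C is part (b) of the following result.

\begin{thm}\label{D}
Let $0\leq n\leq2k$.
\begin{enumerate}
\item[(a)] If $n\geq1$ and $\alpha\in H^n(G/N^{(2)},M)$ has decomposable restriction to $N/N^{(2)}$, then the inflation of $\alpha$ lies in $D^n_N(M)$.
\item[(b)] $\inf\colon D^n_N(M)\to H^n(G,M)$ is an isomorphism.
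\end{enumerate}
\end{thm}
\begin{proof}
We argue by induction on $n$, for all $N$, $M$, $k$ simultaneously. For $n\leq1$ use (\ref{H1}).
Let $n\geq2$, and abbreviate $D=D^{n-2}_{N_1}(M'')$.
By induction $D$ contains all classes inflated from $H^{n-2}(G/N_1,M'')$; for $n>2$ this is a case of (a), and for $n=2$ it is trivial.

(a)\quad By Lemma \ref{affine}(a) and (\ref{Shapiro}), $\alpha=\partial\beta$ with $\beta\in H^{n-1}(G/N^{(2)},M')$.
As $I'$ is acyclic for $G/N_1$, the inflation of $\beta$ to $G/N_1$ has the form $\partial'\gamma$. The inflation of $\gamma$ lies in $D$.

(b)\quad Let $\alpha\in H^n(G,M)$. Its restriction to $N$ is decomposable, so $\alpha=\partial\beta$ with $\beta\in H^{n-1}(G,M')$.
By Lemma \ref{efface}, $\beta$ vanishes in $H^{n-1}(G,I')$. Hence $\beta=\partial'\gamma$, and $\gamma$ is inflated from $D$ by induction.
This proves surjectivity.

For injectivity, take $\gamma\in D$ with $\inf(\partial\partial'\gamma)=0$.
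Then $\inf(\partial'\gamma)$ is the image of a class in $H^{n-1}(G,I)$.
By (\ref{Shapiro}) and Lemma \ref{affine}(b), this class is inflated from $H^{n-1}(G/N_1,I)$, and the image of the latter class in $H^{n-1}(G/N_1,M')$ lies in the image of $\partial'$.
We thus find $\gamma_1\in D$ such that
\[
\partial\partial'\gamma_1=0,\qquad \partial'\inf(\gamma-\gamma_1)=0 .
\]
Therefore $\inf(\gamma-\gamma_1)$ comes from $H^{n-2}(G,I')$.
By induction this group is the inflation of $D^{n-2}_{N_1}(I')$.
By functoriality we get $\gamma_2\in D$ with $\partial'\gamma_2=0$ and $\inf(\gamma-\gamma_1)=\inf(\gamma_2)$.
Inflation is injective on $D$, so $\gamma=\gamma_1+\gamma_2$. Hence $\partial\partial'\gamma=0$.
\end{proof}

\section{Cyclic Sylow subgroups}\label{section cyclic}
From now on $K/F$ is finite.
For a $\dbZ_p$-lattice $P$ with an action of $\Gamma$ we put $P(n)=P\otimes\dbZ_p(n)$, and use continuous cochain cohomology \cite{Tate}.
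A \textbf{permutation lattice} is a finite direct sum of lattices $\dbZ_p[\Gamma/H]$.
By Shapiro's lemma its cohomology is a direct sum of cohomology groups of the fields $K^H$.
A homomorphism of permutation lattices acts on these groups by linear combinations of compositions of restriction, conjugation and corestriction \cite{Yoshida}.

We need the theorem of Endo and Miyata \cite{EndoMiyata}, in the following $p$-adic form \cite[Th.\ A]{TW}: if $C$ is a cyclic $p$-group and $Q$ is a $\dbZ_p[C]$-lattice with $H^1(H,Q)=0$ for all $H\leq C$, then $Q$ is a permutation lattice.

\begin{lem}\label{coflasque}
Let $\Delta$ be a quotient of $\Gamma$ with cyclic Sylow $p$-subgroups, and let $Q$ be a $\dbZ_p[\Delta]$-lattice with $H^1(H,Q)=0$ for all $H\leq\Delta$.
Then $Q$ is a direct summand of a permutation lattice, $H^{n+1}(F,Q(n))$ is torsion-free, and
\[
H^n(F,Q(n))/q=H^n(F,(Q/q)(n)).
\]
\end{lem}
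\begin{proof}
The lattice $Q$ is a direct summand of the lattice induced from its restriction to a Sylow $p$-subgroup. This gives the first assertion, and reduces the others to $Q=\dbZ_p[\Gamma/H]$.
For $L=K^H$ the map $H^n(L,\dbZ_p(n))\to H^n(L,\mu_q^{\otimes n})$ is surjective, since symbols lift.
Now use the long exact sequence of multiplication by $q$ on $\dbZ_p(n)$.
\end{proof}

We consider the following condition on a finite $R[\Gamma]$-module $M$:
\begin{enumerate}
\item[$(\mathrm{C}_n)$] the image $\Delta$ of $\Gamma$ in $\Aut(M(-n))$ has cyclic Sylow $p$-subgroups.
\end{enumerate}

\begin{prop}\label{presentation}
Assume $(\mathrm{C}_n)$. There is an exact sequence $P_1\to P_0\to M(-n)\to0$, depending only on the $\Gamma$-module $M(-n)$, such that $P_0,P_1$ are permutation lattices, $P_0^H\to M(-n)^H$ is surjective for all $H\leq\Gamma$, and
\[
H^n(F,(P_1/q)(n))\to H^n(F,(P_0/q)(n))\to H^n(F,M)\to0
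\]
is exact.
\end{prop}
\begin{proof}
Let $P_0$ have one summand $\dbZ_p[\Delta/H]$ for each $H\leq\Delta$ and each element of $M(-n)^H$, and let $Q$ be the kernel of the obvious map $P_0\to M(-n)$.
This map is surjective on $H$-invariants, and $H^1(H,P_0)=0$. So $H^1(H,Q)=0$ for all $H\leq\Delta$.
By Lemma \ref{coflasque}, the connecting map $H^n(F,M)\to H^{n+1}(F,Q(n))$ is zero. Hence
\[
H^n(F,Q(n))\to H^n(F,P_0(n))\to H^n(F,M)\to0
\]
is exact. Choose a split epimorphism from a permutation lattice $P_1$ onto $Q$, and reduce modulo $q$.
\end{proof}

Next we use Becher's refinement \cite{Becher} of a lemma of Bass and Tate: if $L'/L$ is finite and separable, $m=\lfloor\log_2[L':L]\rfloor$ and $n\geq m$, then $K^M_n(L')=K^M_m(L')\cdot K^M_{n-m}(L)$.

\begin{lem}\label{cor}
Let $k\geq1$ and $p<2^{2k+1}$. For $F\subseteq L\subseteq L'\subseteq K$, the corestriction from $G_{L'}/N_k$ to $G_L/N_k$ maps $S^n(L')$ into $S^n(L)$.
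\end{lem}
\begin{proof}
The case $n=0$ is trivial. Suppose that $1\leq n\leq2k$.
The elements of $S^n(L)$ and of $\cor S^n(L')$ are inflated from classes on $G_L/N^{(2)}$ whose restrictions to $N/N^{(2)}$ are decomposable.
By Theorem \ref{D} for $K/L$, they all lie in a subgroup on which inflation to $G_L$ is injective.
Since $S^n(L)$ already maps onto $H^n(L,\mu_q^{\otimes n})$, it is equal to this subgroup.

Now let $n>2k$. If $[L':L]=p$, then $m=\lfloor\log_2p\rfloor\leq2k$.
By Becher's theorem and Proposition \ref{symbols}, $S^n(L')$ is generated by $S^m(L')\cup\res S^{n-m}(L)$, and we conclude by the projection formula.
By transitivity, the lemma holds whenever $K/L$ is a $p$-extension.

In general, let $E$ be the fixed field of a Sylow $p$-subgroup of $\Gal(K/L)$, and let $s\in S^n(L')$.
By the double coset formula and the previous case, $\res_{E/L}(\cor s)\in S^n(E)$.
Choose $s'\in S^n(L)$ with the same inflation as $\cor s$.
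Proposition \ref{symbols} for $E$ gives $\res_{E/L}(s')=\res_{E/L}(\cor s)$.
As $[E:L]$ is prime to $p$, we obtain $s'=\cor s$.
\end{proof}

\begin{thm}\label{dec iso}
Assume $(\mathrm{C}_n)$ and let $k\geq1$. Then
\[
\inf\colon H^n(G/N_k,M)_\dec\to H^n(F,M)
\]
is surjective. If $p<2^{2k+1}$, then it is an isomorphism.
\end{thm}
\begin{proof}
For a permutation lattice $P=\bigoplus_i\dbZ_p[\Gamma/H_i]$ put
\[
S^n(P)=\bigoplus_iS^n(K^{H_i})\subseteq H^n(G/N_k,(P/q)(n)).
\]
By Proposition \ref{symbols}, inflation maps it isomorphically onto $H^n(F,(P/q)(n))$.
An element $m\in M(-n)^H$ defines a map $\dbZ_p[\Gamma/H]\to M(-n)$, which induces $s\mapsto\cor(m\cup s)$ on cohomology.
Thus, with $P_0,P_1$ as in Proposition \ref{presentation}, the image of $S^n(P_0)$ is contained in the decomposable part. Surjectivity follows.

Assume that $p<2^{2k+1}$. By Lemma \ref{cor}, maps of permutation lattices preserve the groups $S^n(P)$.
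Every map $\dbZ_p[\Gamma/H]\to M(-n)$ factors through $P_0$, so the decomposable part is equal to the image of $S^n(P_0)$.
Suppose that $s\in S^n(P_0)$ maps to zero in $H^n(F,M)$.
By Propositions \ref{presentation} and \ref{symbols}, $s$ comes from $S^n(P_1)$.
Hence it maps to zero in $H^n(G/N_k,M)$.
\end{proof}

By (\ref{H1}), the classes (\ref{dec}) are inflated from $G/N^{(2)}$. So Theorem \ref{dec iso} gives parts (b) and (c) of Theorem B.

\section{The quotient $G/N_1$ determines the cohomology}\label{section Mackey}
In this section $\Gamma$ has cyclic Sylow $p$-subgroups, $k=1$, and $n$ is fixed. Put
\[
\Pi=\bigoplus_{H\leq\Gamma}\dbZ_p[\Gamma/H],\qquad \Lambda=\End_\Gamma(\Pi),\qquad X=H^n(F,\Pi(n)).
\]
Then $X$ is a left $\Lambda$-module, in other words a cohomological Mackey functor \cite{Yoshida}.
Let $e_H\in\Lambda$ be the projection onto $\dbZ_p[\Gamma/H]$, and let $e$ be the one for $H=1$.
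By Lemma \ref{coflasque}, the module $Y=X/q$ has components $e_HY=H^n(K^H,\mu_q^{\otimes n})$.
By Proposition \ref{presentation}, the isomorphism type of the $\Lambda$-module $Y$ determines $H^n(F,M)$ for every finite $R[\Gamma]$-module $M$.

The next lemma is a form of Hilbert's Theorem 90.

\begin{lem}\label{Ext}
If $E$ is a $\Lambda$-module with $qE=0$ and $eE=0$, then $\Ext^1_\Lambda(X,E)=0$.
\end{lem}
\begin{proof}
As $\Lambda/q$ is finite, $E$ has a finite filtration with semisimple quotients.
Each quotient is a direct summand of a product of simple modules killed by $e$.
So we may assume that $E$ is finite.
Then $\Ext^1_\Lambda(X,E)$ is dual to $\Tor_1^\Lambda(Z,X)$, where the right module $Z$ is the Pontrjagin dual of $E$. Note that $Ze=0$.

A resolution of $Z$ by finitely generated free modules has the form $\Hom_\Gamma(\Pi,P_\bullet)$, where $P_\bullet$ is a complex of finite direct sums of copies of $\Pi$.
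Multiplying by $e_H$, we see that
\[
P_2^H\to P_1^H\to P_0^H\to Ze_H\to0
\]
is exact. For $H=1$ this gives exact sequences of lattices
\[
0\to Q\to P_1\to P_0\to0,\qquad 0\to Q'\to P_2\to Q\to0 .
\]
For every $H$ the map $P_2^H\to Q^H$ is surjective, so $H^1(H,Q')=0$.
By Lemma \ref{coflasque}, $H^{n+1}(F,Q'(n))$ is torsion-free.
On the other hand, the class of the second extension is killed by $|\Gamma|$, and therefore so is its connecting map.
Hence $H^n(F,P_2(n))\to H^n(F,Q(n))$ is surjective, and
\[
H^n(F,P_2(n))\to H^n(F,P_1(n))\to H^n(F,P_0(n))
\]
is exact. The homology of this complex is $\Tor_1^\Lambda(Z,X)$.
\end{proof}

We also need the following consequence of the Rost--Voevodsky theorem (see \cite[\S1]{LMS}): if $\mu_p\subseteq L$ and $L(\sqrt[p]{a})/L$ has degree $p$, then
\begin{equation}\label{norm sequence}
K^M_n(L(\sqrt[p]{a}))/p\xrightarrow{\ \cor\ }K^M_n(L)/p\xrightarrow{\ \{a\}\cdot\ }K^M_{n+1}(L)/p
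\end{equation}
is exact.

\begin{proof}[Proof of Theorem B(a)]
Let $K'/F'$ be a second extension with the same group $\bar G=G/N_1$, the same subgroup $N/N_1$, and the same action on $\mu_q$.
Let $Y'$ be its $\Lambda$-module. We have to show that $Y\cong Y'$.

For a $\Lambda$-module $W$ define a subgroup
\[
W^+=\bigoplus_{H\leq\Gamma}\ \sum_{H_0\lneq H}\cor(e_{H_0}W),
\]
where the inner sum is taken in $e_HW$.
Put $S=\bigoplus_HS^n(K^H)$, and let $\tilde X$ be the $\Lambda$-submodule of $H^n(\bar G,(\Pi/q)(n))$ generated by $S$.
Since $S$ is stable under restriction and conjugation, $\tilde X=S+\tilde X^+$. In particular, $e\tilde X=S^n(K)$.

The two inflations $\rho\colon\tilde X\to Y$ and $\rho'\colon\tilde X\to Y'$ are $\Lambda$-linear, and are bijective on $S$ by Proposition \ref{symbols}.
Thus $e\Ker(\rho)=0$. By Lemma \ref{Ext}, the projection $X\to Y$ lifts to a $\Lambda$-linear map $X\to\tilde X$.
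This map kills $qX$, so it gives a $\Lambda$-linear section $\lambda$ of $\rho$.
Similarly, $\rho'$ has a $\Lambda$-linear section $\lambda'$.

We claim that for $x\in\tilde X$,
\begin{equation}\label{claim}
\rho(x)\in Y^+\iff\rho'(x)\in Y'^+ .
\end{equation}
Both conditions hold on $\tilde X^+$, so we may assume that $x\in S^n(L)$, where $L=K^H$.
If $H=1$, both conditions say that $x=0$.
If $H$ is not a $p$-group, both conditions hold, since corestriction from a Sylow $p$-subgroup is surjective.
Otherwise $H$ is a nontrivial cyclic $p$-group.
Then $\mu_p\subseteq L$, and $e_HY^+$ is the image of the corestriction from the unique subextension of $K/L$ of degree $p$. This image contains $pe_HY$.
Choose $\xi\in S^1(L)$ whose reduction modulo $p$ is a character of $H$ of order $p$.
By (\ref{norm sequence}) and Proposition \ref{symbols}, $\rho(x)\in Y^+$ if and only if $\xi\cup x\in pS^{n+1}(L)$.
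This condition involves only $\bar G$, so the claim follows.

Put $\varphi=\rho'\lambda$ and $\varphi'=\rho\lambda'$.
For $y\in Y$ the element $\lambda'\varphi(y)-\lambda(y)$ lies in $\Ker(\rho')$.
By (\ref{claim}), its image $\varphi'\varphi(y)-y$ under $\rho$ lies in $Y^+$.
So $\nu=\varphi'\varphi-1$ is $\Lambda$-linear and maps $Y$ into $Y^+$.
By induction on $|H|$, the map $\nu^{|H|}$ kills $e_HY$.
Therefore $\nu$ is nilpotent and $\varphi'\varphi$ is bijective.
By symmetry so is $\varphi\varphi'$, and $\varphi$ is an isomorphism.
\end{proof}

\section{Tate twists}\label{section twists}
Take $K=F(\mu_q)$ and $k=1$. Then $\Gamma\leq(\dbZ/q)^\times$.
For $p$ odd this group is cyclic, and Theorem A is a special case of Theorem B(a).
For $p=2$ it need not be cyclic, and we use Bockstein maps to pass to the neighboring degrees.

\begin{lem}\label{connecting}
Let $0\to A\to B\to C\to0$ be an exact sequence of finite $R[\Gamma]$-modules, where $A$ satisfies $(\mathrm{C}_{n+1})$.
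Then the connecting map $\partial$ sends $H^n(G/N_1,C)_\dec$ into $H^{n+1}(G/N_1,A)_\dec$.
\end{lem}
\begin{proof}
For $m\in C(-n)^{G_L}$ and $s\in S^n(L)$ we have $\partial\cor(m\cup s)=\cor(\partial m\cup s)$.
The module $A(-n)$ satisfies $(\mathrm{C}_1)$ over $L$.
By (\ref{H1}) and Theorem \ref{dec iso}, all of $H^1(G_L/N_1,A(-n))$ is decomposable, and in particular so is $\partial m$.
Now use the projection formula.
\end{proof}

\begin{lem}\label{Bockstein}
Let $\mathcal{C}$ be a cochain complex of torsion-free abelian groups.
In $H^n(\mathcal{C}/p)$, let $Z_r$ be the image of $H^n(\mathcal{C}/p^r)$, and let $B_r$ be the image of $H^{n-1}(\mathcal{C}/p^r)$ under the Bockstein map. Then
\[
0=B_0\subseteq\cdots\subseteq B_{d-1}\subseteq Z_d\subseteq\cdots\subseteq Z_1,
\]
and $H^n(\mathcal{C}/q)$ is the direct sum of $\dim(Z_d/B_{d-1})$ copies of $\dbZ/q$ and, for each $1\leq r<d$, of $\dim(B_r/B_{r-1})+\dim(Z_r/Z_{r+1})$ copies of $\dbZ/p^r$.
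\end{lem}
\begin{proof}
Up to quasi-isomorphism, $\mathcal{C}$ is a direct sum of two-term complexes of free abelian groups.
The statement depends only on $\mathcal{C}/q$ and is compatible with direct sums.
A homomorphism of free $R$-modules of any rank is a direct sum of maps $0\to R$, $R\to0$ and $p^s\colon R\to R$; to see this, split off the part which is invertible modulo $p$, divide by $p$, and use induction on $d$.
For these three kinds of complexes the statement is immediate.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $p=2$. Put $M_r=\mu_{2^r}^{\otimes j}$ for $r\leq d$.
The squares in $(\dbZ/2^r)^\times$ form a cyclic group, so $M_r$ satisfies $(\mathrm{C}_i)$ whenever $j-i$ is even.
If $j-n$ is even, we are done by Theorem \ref{dec iso}.

Let $j-n$ be odd. Then every $M_r$ satisfies $(\mathrm{C}_{n-1})$ and $(\mathrm{C}_{n+1})$, and $M_1=\dbZ/2$ satisfies $(\mathrm{C}_n)$.
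Apply Lemma \ref{Bockstein} to the cochain complex of $G$ with values in $\dbZ_2(j)$. Here
\begin{align*}
Z_r&=\Ker\bigl(\partial\colon H^n(F,M_1)\to H^{n+1}(F,M_{r-1})\bigr)&&(1\leq r\leq d),\\
B_r&=\mathrm{Im}\bigl(\partial\colon H^{n-1}(F,M_r)\to H^n(F,M_1)\bigr)&&(0\leq r<d).
\end{align*}
By Theorem \ref{dec iso}, each of these cohomology groups is identified with the decomposable part of the corresponding group for $G/N_1$.
By Lemma \ref{connecting}, these identifications respect the maps $\partial$.
Hence $G/N_1$ determines the chain of subspaces $B_r$, $Z_r$, and with it $H^n(F,M_d)$.
\end{proof}

\begin{rem}
For $p$ odd, the group $H^n(F,\mu_q^{\otimes j})$ can even be recovered canonically from $G/N_1$ (compare \cite{Kahn}).
Let $L$ be the splitting field of $B=\mu_q^{\otimes(j-n)}$, and let $\gamma$ generate $\Delta=\Gal(L/F)$.
One can lift the scalar by which $\gamma$ acts on $B$ to $u\in\dbZ_p$ so that $u^{|\Delta|}-1$ has valuation exactly $d$.
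Then $\gamma-u\colon\dbZ_p[\Delta]\to\dbZ_p[\Delta]$ is injective with cokernel $B$.
As in Proposition \ref{presentation}, $H^n(F,\mu_q^{\otimes j})$ is the cokernel of the induced map on $H^n(L,\mu_q^{\otimes n})=S^n(L)$.
This map involves only conjugation. So inflation maps the subgroup $\cor_{L/F}(B\cup S^n(L))$ isomorphically onto $H^n(F,\mu_q^{\otimes j})$.
\end{rem}

\section{Classes which are not decomposable}\label{section examples}
We now prove Theorem D. Let $\Gamma$ have non-cyclic Sylow $p$-subgroups.
Then $p$ divides $|\Gamma|/\exp(\Gamma)$.
All fields below contain $\dbC$, and we identify $\mu_p$ with $\dbZ/p$.

By Riemann's existence theorem, $E_0=\dbC(s)$ has a Galois extension $E_0'$ with group $\Gamma$.
By Tsen's theorem and Hilbert's Theorem 90, the $\Gamma$-module $E_0'^\times$ is cohomologically trivial.
Choose an exact sequence
\[
0\to Q\to\dbZ[\Gamma]^a\to\dbZ[\Gamma]\to\dbZ\to0,
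\]
let $T$ be the $E_0$-torus split by $E_0'$ with cocharacter lattice $Q$, and put $M=T[p]$.
Let $A$ be a local $E_0$-algebra, and put $A'=A\otimes_{E_0}E_0'$. Hilbert's Theorem 90 and dimension shifting give, in \'etale cohomology,
\begin{equation}\label{torus}
H^1(A,T)=H^1(\Gamma,Q\otimes A'^\times)=\hat H^{-1}(\Gamma,A'^\times).
\end{equation}

\begin{lem}\label{torsor}
There are a finitely generated extension $E_2/E_0$, linearly disjoint from $E_0'$, and a class $\beta\in H^1(E_2,M)$ with nonzero image in $H^1(E_2,T)$.
\end{lem}
\begin{proof}
Let $J$ be the quotient of $\dbZ[\Gamma]$ by its invariants, so that $\hat H^{-1}(\Gamma,J)\cong\dbZ/|\Gamma|$.
Let $E_2'$ be the fraction field of the group algebra $E_0'[J]$, with the diagonal action of $\Gamma$, and let $E_2$ be its fixed field.
As $E_0'[J]$ is factorial, there is an exact sequence
\[
1\to E_0'^\times\times J\to E_2'^\times\to\Div\to0,
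\]
where $\Div$ is a permutation module.
The group $\hat H^{-2}(\Gamma,\Div)$ is a direct sum of abelianizations of subgroups of $\Gamma$, so it is killed by $\exp(\Gamma)$.
Hence so is the kernel of $\dbZ/|\Gamma|\to\hat H^{-1}(\Gamma,E_2'^\times)$.
By (\ref{torus}), $H^1(E_2,T)$ therefore has an element of order $p$. It lifts to $H^1(E_2,M)$ by the Kummer sequence of $T$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Choose a transcendence basis $x_1,\ldots,x_r$ of $E_2/E_0$, and put $E_1=E_0(x_1,\ldots,x_r)$ and $E_1'=E_1E_0'$.
Write $E_2=E_1(\theta)$, and let $\pi\in E_1[t]$ be the minimal polynomial of $\theta$. It remains irreducible over $E_1'$. Take
\[
F=E_1(t),\qquad K=E_1'(t),\qquad \calO=E_1[t]_{(\pi)},\qquad \calO'=E_1'[t]_{(\pi)} .
\]
Then $\Gal(K/F)=\Gamma$, and $\calO$ has residue field $E_2$.

The group $\calO'^\times/E_0'^\times$ is free on the prime divisors of $E_0'[x_1,\ldots,x_r,t]$ other than the one defined by $\pi$.
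So it is a permutation module, and $\hat H^{-1}(\Gamma,\calO'^\times)=0$.
By (\ref{torus}), $H^1(\calO,T)=0$.
Consequently, $\pm\beta$ is not the specialization of any class in $H^1(\calO,M)$.

Since $K^\times=\calO'^\times\times\pi^{\dbZ}$, the fixed field of $N^{(2)}$ is the compositum of $\Omega=K(\sqrt[q]{\calO'^\times})$ and $F(\sqrt[q]{\pi})$.
Both are Galois over $F$. The first is unramified at $\pi$, and the second is totally ramified. Hence
\[
G/N^{(2)}=\Gal(\Omega/F)\times\dbZ/q,
\]
where the second factor acts trivially on $M$.
The generator of $H^2(\dbZ/q,\dbF_p)$ vanishes in $H^2(F,\dbF_p)$, because $F(\sqrt[pq]{\pi})/F$ is cyclic.
By the K\"unneth formula, every class in $H^2(F,M)$ which is inflated from $G/N^{(2)}$ therefore has the form
\[
\alpha_2+\alpha_1\cup(\pi),\qquad \alpha_i\in H^i(\calO,M).
\]
Up to sign, its residue at $\pi$ is the specialization of $\alpha_1$. So this residue is not $\pm\beta$.

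On the other hand, the class
\[
\cor_{E_2(t)/F}\bigl(\beta\cup(t-\theta)\bigr)\in H^2(F,M)
\]
has residue $\pm\beta$ at $\pi$.
Indeed, residues commute with corestriction, and among the places of $E_2(t)$ above $\pi$ only $t=\theta$ contributes.
Hence this class is not inflated from $G/N^{(2)}$.
\end{proof}

\begin{rem}\label{open}
By Theorem C, the class just constructed is inflated from $G/N_1$.
So Theorem D rules out the extension of Theorem B(b),(c) to non-cyclic Sylow subgroups, but not that of Theorem B(a).
We have neither proved nor disproved that for such $\Gamma$ a single quotient $G/N_k$ determines $H^n(F,M)$ for all $n$.
The question seems close to the freeness and Koszulity conjectures of Bogomolov and Positselski \cite{Positselski}.
We also do not know whether the canonical isomorphism of Theorem B(c) holds with $k=1$ when $p\geq11$.
\end{rem}

\end{document}
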